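\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\PK}{\mathsf{P}_K}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bg}{\bm g}
\newcommand{\bj}{\bm j}
\newcommand{\bn}{\bm n}
\newcommand{\br}{\bm r}
\newcommand{\bt}{\bm t}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\by}{\bm y}
\newcommand{\bpi}{\bm \pi}
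\newcommand{\bgam}{\bm \gamma}
\newcommand{\btau}{\bm \tau}
\newcommand{\bB}{\bm B}
\newcommand{\bH}{\bm H}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}

\title[Divergence-free elements on hexahedra]{Divergence-free spectral elements for the Stokes problem on general hexahedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $H^1$-conforming Stokes elements of every order $k\ge1$ that give pointwise divergence-free velocities on every shape-regular mesh of a Lipschitz polyhedron by trilinear hexahedra. Interior faces may be nonplanar, the elements are not subdivided, and singular edges and vertices are allowed. The inf-sup constant is bounded below independently of both the mesh size $h$ and the order $k$. We prove that the velocity error is independent of the pressure and the viscosity, and that the velocity and the pressure converge at the optimal rate in $h$ and $k$. On convex domains we also obtain the optimal rate for the velocity in $L^2$.
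\end{abstract}

\maketitle

\section{Introduction}

A conforming Stokes element with pointwise divergence-free velocities conserves mass exactly, and its velocity error does not depend on the pressure \cite{JLMNR}. On simplicial meshes many such elements are known \cite{SV,Zhang05,FN,GN14,Neilan15,GN18}, and on triangles stability uniform in the polynomial degree has been established \cite{AP}. Much less is known on hexahedra, the cells on which most high-order flow solvers are built. The elements of \cite{Zhang09,NS16,BK} require Cartesian grids. The spline methods of \cite{BFS,EH} are conforming on a single smoothly mapped patch. The macro element of \cite{NS18} allows general convex quadrilaterals, but is two-dimensional and of second order. The virtual elements of \cite{BDV} require planar faces and have no explicit shape functions. Even for the nonconforming hybridized method of \cite{DRW}, the error analysis on non-affine cells stops at quadrilaterals. To our knowledge, it has remained open whether a conforming, stable, divergence-free and optimally convergent element of any order exists on general hexahedral meshes.

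In this paper, we construct such elements for every order $k\ge 1$. The domain $\Omega$ is a Lipschitz polyhedron, and the only assumption on the mesh of trilinear hexahedra is shape regularity. The inf-sup constant is independent of $h$ and $k$, and the discrete velocity satisfies $\bu_h\in\bH^1_0(\Omega)$, $\dive\bu_h=0$ and
\[
\|\nabla(\bu-\bu_h)\|_{L^2(\Omega)}\le C_s\,(h/k)^{s-1}\|\bu\|_{H^s(\Omega)},\qquad 1\le s\le k+1 .
\]
See Theorems \ref{thm:infsup}, \ref{thm:energy} and \ref{thm:low}. For $k\ge5$ the pressure is discontinuous and of degree $k-1$ in each reference variable. After static condensation there are fewer velocity unknowns per element than for the standard continuous element of degree $k$. By comparison, the classical $\cQ_k$--$\cQ_{k-2}$ spectral element is not divergence-free, and its inf-sup constant decays like $k^{-1}$ \cite{SS,BM97}.

There are two difficulties. First, mapping velocities by composition preserves continuity but not the divergence, whereas the Piola transform preserves the divergence but not tangential continuity. On isoparametric triangles the element maps are almost affine, and the resulting jumps are small enough to be treated as a consistency error \cite{NO,DN}. A shape-regular hexahedron need not be close to a parallelepiped. The jumps are then of order one, and Piola-mapped spaces also lose approximation order \cite{FGM}. Second, the divergence of a continuous, elementwise smooth field obeys constraints along certain edges. It therefore cannot range over a space of discontinuous pressures.

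We address the first difficulty by using both maps. Traces on the faces are defined by composition, and the divergence is then corrected by Piola images of polynomials that vanish on the boundary of the reference cube. This is possible if the divergence vanishes on the edges. We enforce that condition through derivative degrees of freedom at vertices and edges. For the second difficulty, we do not require the divergence to lie in the pressure space. It lies in another space of the same dimension, which is stably paired with the pressure space. The cost of uniformity in $k$ is that the interior functions have degree about $\lambda k$, where $\lambda>1$ is fixed but arbitrary.

Several ingredients come from earlier work. Piola-mapped velocities are paired with pressures mapped by composition in \cite{BFS,NO,DN,DRW}, and Lemma \ref{lem:divfree} adapts the argument used there. Correcting the divergence by local bubbles is an idea of Guzm\'an and Neilan \cite{GN14,GN18}, and the flux correction is that of Bernardi and Raugel \cite{BR}. Additional smoothness at vertices and edges is used on simplices in \cite{FN,Neilan15}. Tensor products of commuting one-dimensional operators appear in \cite{SS,BK}, and Bernardi and Maday \cite{BM99} showed that a gap proportional to the degree gives uniform inf-sup constants on a cube.

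Section \ref{sec:prelim} fixes the notation and collects scaling results. In Section \ref{sec:cube} we invert the divergence on the reference cube, uniformly in the degree. Section \ref{sec:local} defines the local spaces and their degrees of freedom for $k\ge5$. Section \ref{sec:global} treats approximation and stability of the global spaces, and Section \ref{sec:stokes} contains the error estimates. The orders one to four are obtained in Section \ref{sec:low}. Two auxiliary lemmas are proved in Appendices \ref{app:peak} and \ref{app:rates}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz polyhedron. We write $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and inner product of $L^2(D)$, and $L^2_0(D)$ for the functions with mean zero. The polynomials of total degree at most $k$ are denoted by $\cP_k$. Those of degree at most $k_i$ in the $i$th variable are denoted by $\cQ_{k_1,k_2,k_3}$, and $\cQ_k$ is the space with degree at most $k$ in every variable. Until Section \ref{sec:low} we assume $k\ge5$. We fix $\lambda\in(1,2]$ and set
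\[
N=\lceil\lambda(k+1)\rceil-1\ge k+1,\qquad \delta=k^{-2}.
\]

\subsection{The mesh}
Let $I=(-1,1)$ and $\hat K=[-1,1]^3$. The mesh $\Th$ is a partition of $\bar\Omega$ into elements $K=\Phi_K(\hat K)$ with $\Phi_K\in\cQ_1^3$. Two distinct elements are disjoint or meet in a common vertex, edge or face. We set $h_K=\operatorname{diam}K$, $h=\max_Kh_K$ and $\delta_K=h_K\delta$. Shape regularity means that $J_K:=\det D\Phi_K>0$ and
\begin{equation}\label{eq:shape}
\sigma^{-1}h_K|\hat x-\hat y|\le|\Phi_K(\hat x)-\Phi_K(\hat y)|\le\sigma h_K|\hat x-\hat y|\qquad\forall\hat x,\hat y\in\hat K .
\end{equation}
The letters $C$ and $c$ denote positive constants that depend only on $\Omega$, $\sigma$ and $\lambda$. In particular, they do not depend on $h$ or $k$. Since $\Phi_K$ is trilinear, \eqref{eq:shape} gives
\begin{equation}\label{eq:Phi}
|D^l\Phi_K|\le Ch_K\ \ (l\ge1),\qquad |(D\Phi_K)^{-1}|\le Ch_K^{-1},\qquad ch_K^3\le J_K\le Ch_K^3 .
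\end{equation}
Let $\omega_z$ be the union of the elements containing the vertex $z$. Each of them occupies a solid angle at least $c$ at $z$, and they are connected through faces. Their number is therefore bounded and their diameters are comparable. We do not assume quasi-uniformity.

Every edge $e$ is a straight segment, parametrized affinely by $\Phi_K$. We fix a unit tangent $\bt$ of $e$ and write $\p_t$ for the derivative in that direction. Boundary faces are planar, but interior faces need not be. The two parametrizations of an interior face differ by a symmetry of the square.

Let $F$ be a face with bilinear parametrization $\Phi(\hat x_1,\hat x_2)$. Let $\bn_F$ be the value of its unit normal $\bn$ at $\Phi(0,0)$, and define $b_F$ by $b_F\circ\Phi=(1-\hat x_1^2)^2(1-\hat x_2^2)^2$. The vector $\p_1\Phi\times\p_2\Phi$ is an affine function of $(\hat x_1,\hat x_2)$, and $b_F\circ\Phi$ is even. Hence
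\begin{equation}\label{eq:flux}
\int_Fb_F\,\bn=\kappa_F\,\bn_F\qquad\text{with }\kappa_F\ge ch_K^2\ \text{ for }K\supset F .
\end{equation}

\subsection{The Piola transform}
The Piola transform of a field $\hat\bv$ on $\hat K$ is $\PK\hat\bv=(J_K^{-1}D\Phi_K\hat\bv)\circ\Phi_K^{-1}$. It satisfies
\begin{equation}\label{eq:piola}
J_K\,(\dive\PK\hat\bv)\circ\Phi_K=\dive\hat\bv,\qquad \|\nabla\PK\hat\bv\|_K\le Ch_K^{-3/2}\|\hat\bv\|_{H^1(\hat K)},
\end{equation}
where the bound follows from \eqref{eq:Phi}. Let $\bm{RT}_n=\cQ_{n+1,n,n}\times\cQ_{n,n+1,n}\times\cQ_{n,n,n+1}$ be the Raviart--Thomas space, and let
\[
\bY(K)=\{\by:\ \by\circ\Phi_K\in\cQ_k^3\}
\]
be the standard Lagrange space. Note that $\cP_k^3\subset\bY(K)$. The first component of $\PK^{-1}\by$ is $(\p_2\Phi_K\times\p_3\Phi_K)\cdot(\by\circ\Phi_K)$, and $\p_2\Phi_K\times\p_3\Phi_K\in\cQ_{2,1,1}^3$. The other components are analogous, so that
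\begin{equation}\label{eq:YinRT}
\bY(K)\subset\PK\bm{RT}_{k+1},\qquad J_K(\dive\by)\circ\Phi_K\in\cQ_{k+1}\quad\forall\by\in\bY(K).
\end{equation}

\subsection{Inverse estimates and Hermite functions}
For $r\in\cP_n(I)$ with $n\ge1$ we have the classical inequalities $\|r'\|_I\le Cn^2\|r\|_I$ and $|r(\pm1)|\le Cn\|r\|_I$. Applying them in each variable, we find for all edges $\hat e$ and vertices $\hat z$ of $\hat K$ and $0\le l\le2$ that
\begin{equation}\label{eq:invref}
\delta^l\|D^lr\|_{\hat K}+\delta^{l+1}\|D^lr\|_{\hat e}+\delta^{l+3/2}|D^lr(\hat z)|\le C\|r\|_{\hat K}\qquad\forall r\in\cQ_{k+1}.
\end{equation}
Let $\by\in\bY(K)$ and $\bpi\in\cP_k^3$. We apply \eqref{eq:invref} to the first derivatives of $\by\circ\Phi_K$ and to $(\dive\bpi)\circ\Phi_K$. By the chain rule, for all edges $e$ and vertices $z$ of $K$,
\begin{align}
\delta_K\|\nabla\by\|_e+\sum_{l=1}^2\delta_K^{l+1/2}|D^l\by(z)|&\le C\|\nabla\by\|_K,\label{eq:inv1}\\
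\delta_K\|\dive\bpi\|_e+\sum_{l=1}^2\delta_K^{l+1/2}|D^{l-1}\dive\bpi(z)|&\le C\|\dive\bpi\|_K.\label{eq:inv2}
\end{align}
The following functions allow us to change derivatives at vertices and edges at a cost that matches these estimates. The proof is in Appendix \ref{app:peak}.

\begin{lemma}\label{lem:peak}
There exist $\varphi_0,\varphi_1,\varphi_2\in\cP_k(I)$ such that $\varphi_i(x)-(x-1)^i/i!$ has a triple zero at $1$, $\varphi_i$ has a triple zero at $-1$, and $\|\varphi_i\|_I\le C\delta^{i+1/2}$.
\end{lemma}

We set $\varphi_i^+=\varphi_i$ and $\varphi_i^-(x)=(-1)^i\varphi_i(-x)$. Thus the $i$th derivative of $\varphi_i^\pm$ at $\pm1$ equals one, and all its other endpoint derivatives of order at most two vanish.

\section{The divergence on the reference cube}\label{sec:cube}

Let $L_j$ be the Legendre polynomials, so that $\|L_j\|_I^2=2/(2j+1)$. For $j\ge2$ the polynomial $\zeta_j=L_j-L_{j-2}$ vanishes at $\pm1$, and $\zeta_j'=(2j-1)L_{j-1}$. Fix a smooth function $\mu:\R\to[0,1]$ with $\mu=1$ on $(-\infty,1]$ and $\mu=0$ on $[\lambda,\infty)$, and set $\mu_j=\mu(j/(k+1))$. For $u=\sum_ju_jL_j\in L^2(I)$ we define $a_j=a_j(u)$ by
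\[
a_0=a_1=0,\qquad a_{j+2}=a_j-u_j .
\]
We then set
\[
Tu=\sum_{j\ge2}\mu_ja_j\zeta_j\quad(u\in L^2(I)),\qquad Su(x)=\int_{-1}^xT(u')\quad(u\in H^1_0(I)).
\]

\begin{lemma}\label{lem:1d}
The following properties hold.
\begin{enumerate}
\item[1.] For $u\in L^2(I)$ we have $Tu\in\cP_N\cap H^1_0(I)$, $\|Tu\|_I\le C\|u\|_I$, and $(Tu,q)_I=(u,q)_I$ for all $q\in\cP_{k-1}$.
\item[2.] For $u\in H^1_0(I)$ we have $\|(Tu)'\|_I\le\|u'\|_I$. If also $u\in\cP_{k+1}$, then $Tu=u$.
\item[3.] For $u\in H^1_0(I)$ we have $Su\in\cP_{N+1}\cap H^1_0(I)$ and $\|Su\|_I\le C\|u\|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_j=\mu_j-\mu_{j+2}$. Then $d_j=0$ unless $k\le j\le N$, and
\[
|d_j|\le Ck^{-1},\qquad|d_j-d_{j+2}|\le Ck^{-2},\qquad|a_j|\le\sum_{i\le j-2}|u_i|\le j\|u\|_I,
\]
the last bound by the Cauchy--Schwarz inequality. We will use the following observation. If the Legendre coefficients of a function are bounded by $C\|u\|_I$ and vanish outside $k-1\le j\le N+1$, then its norm is at most $C\|u\|_I$. Indeed, there are $O(k)$ such indices, and $\|L_j\|_I^2\le C/k$ for each.

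Since $\mu_j=0$ for $j>N$, we have $Tu\in\cP_N\cap H^1_0(I)$. The $j$th Legendre coefficient of $Tu$ is
\begin{equation}\label{eq:Tcoef}
\mu_ja_j-\mu_{j+2}a_{j+2}=\mu_ju_j+d_ja_{j+2}.
\end{equation}
This equals $u_j$ for $j\le k-1$, and the observation applies to $d_ja_{j+2}$. Part 1 follows.

Now let $u\in H^1_0(I)$. We have $L_j'=\sum(2i+1)L_i$, where the sum is over $i<j$ with $j-i$ odd. Integration by parts therefore shows that the $j$th Legendre coefficient of $u'$ is $(2j+1)a_{j+1}$. That of $(Tu)'$ is $\mu_{j+1}(2j+1)a_{j+1}$, which proves part 2.

By part 1, $T(u')$ has mean zero, so $Su\in\cP_{N+1}\cap H^1_0(I)$. Let $A_j=a_j(u')$. Then $A_j-A_{j+2}=(2j+1)a_{j+1}$, and hence
\[
|A_j-A_{j+2}|\le C(j+1)^2\|u\|_I,\qquad|A_j|\le Cj^3\|u\|_I .
\]
We apply \eqref{eq:Tcoef} to $u'$ and integrate to obtain
\[
Su=\sum_{j\ge1}(\mu_ja_{j+1}+c_j)\zeta_{j+1},\qquad c_j=d_j\frac{A_{j+2}}{2j+1}.
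\]
The $j$th Legendre coefficient of $Su$ is thus $\mu_{j-1}u_j+d_{j-1}a_{j+2}+c_{j-1}-c_{j+1}$. For $j$ comparable to $k$, the quotient $A_{j+2}/(2j+1)$ is bounded by $Ck^2\|u\|_I$, and it changes by at most $Ck\|u\|_I$ when $j$ increases by two. With the bounds on $d_j$ this gives $|c_{j-1}-c_{j+1}|\le C\|u\|_I$. The observation now yields part 3.
\end{proof}

Let $\TT=T\otimes T\otimes T$. By Lemma \ref{lem:1d}, $\TT$ is bounded on $L^2(\hat K)$ uniformly in $k$, it is the identity on $\cQ_{k+1}\cap H^1_0(\hat K)$, and
\begin{equation}\label{eq:moments}
(\TT r,q)_{\hat K}=(r,q)_{\hat K}\qquad\forall r\in L^2(\hat K),\ q\in\cQ_{k-1}.
\end{equation}
We define the reference bubble space $\hat\bB=\bm{RT}_N\cap\bH^1_0(\hat K)$. Recall that on a bounded Lipschitz domain $D$ the operator $\dive:\bH^1_0(D)\to L^2_0(D)$ has a bounded right inverse \cite{GR}.

\begin{lemma}\label{lem:cube}
Let $g\in\cQ_{k+1}$ vanish on the edges of $\hat K$, and let $\hat q\in\cQ_{k-1}$ satisfy $\int_{\hat K}\hat q=\int_{\hat K}g$. Then there exists $\hat\bb\in\hat\bB$ with
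\[
\dive\hat\bb=\TT\hat q-g,\qquad\|\hat\bb\|_{H^1(\hat K)}\le C(\|g\|_{\hat K}+\|\hat q\|_{\hat K}).
\]
\end{lemma}

\begin{proof}
Let $g_i^\pm$ be the restriction of $g$ to the face $\hat x_i=\pm1$, regarded as a function of the other two variables. Define the field $\hat\bb_1$ whose $i$th component is
\[
\varphi_1^+(\hat x_i)\,g_i^++\varphi_1^-(\hat x_i)\,g_i^- .
\]
Each $g_i^\pm$ vanishes on the boundary of its face. Therefore $\hat\bb_1\in\hat\bB\cap\cQ_{k+1}^3$ and $\dive\hat\bb_1=g$ on $\p\hat K$. Since $\|g_i^\pm\|_{I^2}\le C\delta^{-1/2}\|g\|_{\hat K}$, Lemma \ref{lem:peak} gives $\|\hat\bb_1\|_{\hat K}\le C\delta\|g\|_{\hat K}$. Hence $\|\hat\bb_1\|_{H^1(\hat K)}\le C\|g\|_{\hat K}$ by \eqref{eq:invref}.

The function $g_0=g-\dive\hat\bb_1$ lies in $\cQ_{k+1}\cap H^1_0(\hat K)$, so $\TT g_0=g_0$. Moreover $\hat q-g_0$ has mean zero. Choose $\bm\xi\in\bH^1_0(\hat K)$ with $\dive\bm\xi=\hat q-g_0$ and $\|\bm\xi\|_{H^1(\hat K)}\le C\|\hat q-g_0\|_{\hat K}$, and set
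\[
\hat\bb_2=\big((S\otimes T\otimes T)\xi_1,\ (T\otimes S\otimes T)\xi_2,\ (T\otimes T\otimes S)\xi_3\big).
\]
By Lemma \ref{lem:1d} and the identity $(Su)'=T(u')$, both $S$ and $T$ are bounded on $H^1_0(I)$ in the $L^2$ norm and in the $H^1$ seminorm. Their tensor products therefore extend from sums of product functions to uniformly bounded operators on $H^1_0(\hat K)$. Thus $\hat\bb_2\in\hat\bB$ and $\|\hat\bb_2\|_{H^1(\hat K)}\le C\|\bm\xi\|_{H^1(\hat K)}$. The same identity gives $\dive\hat\bb_2=\TT\dive\bm\xi=\TT\hat q-g_0$. We take $\hat\bb=\hat\bb_2-\hat\bb_1$.
\end{proof}

\section{Local spaces}\label{sec:local}

For $K\in\Th$ we set $\bB(K)=\PK\hat\bB$ and
\[
\bW(K)=\{\bw\in\bY(K):\ \nabla\bw|_e\in\cP_{k-1}(e)^{3\times3}\text{ and }\dive\bw|_e=0\text{ for all edges $e$ of $K$}\}.
\]
The local velocity and pressure spaces are
\begin{align*}
\bV(K)&=\{\bv\in\bW(K)+\bB(K):\ J_K(\dive\bv)\circ\Phi_K\in\TT\cQ_{k-1}\},\\
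Q(K)&=\{q:\ q\circ\Phi_K\in\cQ_{k-1}\}.
\end{align*}
The space $\bV(K)$ contains all divergence-free fields in $\cP_k^3$. By \eqref{eq:YinRT} it is a subspace of $\PK\bm{RT}_N$, so its members are smooth on $K$. Although $\dive\bV(K)\not\subset Q(K)$, the pressures determine the divergence.

\begin{lemma}\label{lem:divfree}
If $\bv\in\bV(K)$ and $(\dive\bv,q)_K=0$ for all $q\in Q(K)$, then $\dive\bv=0$.
\end{lemma}

\begin{proof}
Write $J_K(\dive\bv)\circ\Phi_K=\TT\hat q$ with $\hat q\in\cQ_{k-1}$, and take $q=\hat q\circ\Phi_K^{-1}$. By a change of variables and \eqref{eq:moments}, $0=(\dive\bv,q)_K=(\TT\hat q,\hat q)_{\hat K}=\|\hat q\|_{\hat K}^2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\bw\in\bW(K)$ and $r\in L^2(K)$ satisfy $\int_Kr=\int_K\dive\bw$. Then there exists $\bv\in\bV(K)$ such that $\bv-\bw\in\bB(K)$,
\[
(\dive\bv,q)_K=(r,q)_K\quad\forall q\in Q(K),\qquad\|\nabla(\bv-\bw)\|_K\le C(\|\dive\bw\|_K+\|r\|_K).
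\]
\end{lemma}

\begin{proof}
The function $g=J_K(\dive\bw)\circ\Phi_K$ vanishes on the edges, and it belongs to $\cQ_{k+1}$ by \eqref{eq:YinRT}. Let $\hat q$ be the $L^2(\hat K)$ projection of $J_K\,r\circ\Phi_K$ onto $\cQ_{k-1}$. Then $g$ and $\hat q$ have the same integral, and
\[
\|g\|_{\hat K}+\|\hat q\|_{\hat K}\le Ch_K^{3/2}(\|\dive\bw\|_K+\|r\|_K).
\]
Set $\bv=\bw+\PK\hat\bb$ with $\hat\bb$ from Lemma \ref{lem:cube}. Then \eqref{eq:piola} gives the estimate and the identity $J_K(\dive\bv)\circ\Phi_K=\TT\hat q$. The moment condition follows from \eqref{eq:moments}.
\end{proof}

\subsection{Extension of vertex and edge data}
A \emph{datum} on $K$ consists of a field $\bj_z\in\cP_2^3$ for each vertex $z$ and a pair $(\bg_e,G_e)\in\cP_k(e)^3\times\cP_{k-1}(e)^{3\times3}$ for each edge $e$. We require that
\begin{equation}\label{eq:datum1}
G_e\bt=\p_t\bg_e,\qquad\tr G_e=0\qquad\text{on }e,
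\end{equation}
and that, at both endpoints $z$ of $e$,
\begin{equation}\label{eq:datum2}
\p_t^l(\bg_e-\bj_z)(z)=0\quad(l=0,1,2),\qquad\p_t^l(G_e-\nabla\bj_z)(z)=0\quad(l=0,1).
\end{equation}
We say that $\bw$ \emph{attains} the datum if $\bj_z$ is its second-order Taylor polynomial at each vertex $z$, and $\bw=\bg_e$ and $\nabla\bw=G_e$ on each edge $e$.

\begin{lemma}\label{lem:ext}
For every datum and every $\by\in\bY(K)$ there exists $\bw\in\bW(K)$ that attains the datum and satisfies
\begin{multline*}
\delta_K^{-1}\|\bw-\by\|_K+\|\nabla(\bw-\by)\|_K\\
\le C\sum_z\sum_{l=0}^2\delta_K^{l+1/2}|D^l(\bj_z-\by)(z)|+C\sum_e\big(\|\bg_e-\by\|_e+\delta_K\|G_e-\nabla\by\|_e\big).
\end{multline*}
On a face $F$, the trace $\bw|_F$ depends only on $\by|_F$ and on the datum at the vertices and edges of $F$, and not on $K$. If $F$ is planar and, for these vertices and edges, $\by|_F=\bj_z|_F=0$, $\bg_e=0$ and $G_e\btau=0$ for all $\btau$ tangent to $F$, then $\bw|_F=0$.
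\end{lemma}

\begin{proof}
Write $\Phi=\Phi_K$. For a vertex $\hat z$ of $\hat K$ let $z=\Phi(\hat z)$, and identify the coordinates $\hat z_i$ with their signs. Define
\[
\hat\bw_0=\sum_{\hat z}\sum_{|\alpha|\le2}\p^\alpha\big((\bj_z-\by)\circ\Phi\big)(\hat z)\prod_{i=1}^3\varphi_{\alpha_i}^{\hat z_i}(\hat x_i)\in\cQ_k^3 .
\]
Then $\hat\by:=\by\circ\Phi+\hat\bw_0$ agrees with $\bj_z\circ\Phi$ to second order at each $\hat z$.

Consider the edge $\hat e=\{\hat x_1=\hat x_2=1\}$, and let $e=\Phi(\hat e)$. On $\hat e$ set
\[
\bgam_0=\bg_e\circ\Phi-\hat\by,\qquad\bgam_i=(G_e\circ\Phi)\p_i\Phi-\p_i\hat\by\quad(i=1,2).
\]
These are polynomials of degree at most $k$ in $\hat x_3$, because $\p_i\Phi$ is affine along $\hat e$. By \eqref{eq:datum2}, $\bgam_0$ has triple zeros at $\hat x_3=\pm1$, and $\bgam_1,\bgam_2$ have double zeros there. Let
\[
\hat\bw_{\hat e}=\bgam_0(\hat x_3)\varphi_0(\hat x_1)\varphi_0(\hat x_2)+\bgam_1(\hat x_3)\varphi_1(\hat x_1)\varphi_0(\hat x_2)+\bgam_2(\hat x_3)\varphi_0(\hat x_1)\varphi_1(\hat x_2).
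\]
On $\hat e$ we have $\hat\bw_{\hat e}=\bgam_0$ and $\p_i\hat\bw_{\hat e}=\bgam_i$ for $i=1,2$. This function vanishes with its gradient on the other eleven edges, and its derivatives up to order two vanish at all vertices. We define $\hat\bw_{\hat e}$ for the other edges by symmetry and set
\[
\bw\circ\Phi=\by\circ\Phi+\hat\bw_0+\sum_{\hat e}\hat\bw_{\hat e}.
\]
Then $\bw$ has the prescribed Taylor polynomials and edge values. On $e$, the matrices $\nabla\bw$ and $G_e$ agree on $\p_1\Phi$ and $\p_2\Phi$ by construction, and on $\bt$ by \eqref{eq:datum1}. Hence $\bw$ attains the datum, and so $\bw\in\bW(K)$.

Lemma \ref{lem:peak} gives
\begin{align*}
\delta^{-1}\|\hat\bw_0\|_{\hat K}&\le C\sum_{\hat z}\sum_{l\le2}\delta^{l+1/2}\big|D^l\big((\bj_z-\by)\circ\Phi\big)(\hat z)\big|,\\
\delta^{-1}\|\hat\bw_{\hat e}\|_{\hat K}&\le C\big(\|\bgam_0\|_{\hat e}+\delta\|\bgam_1\|_{\hat e}+\delta\|\bgam_2\|_{\hat e}\big).
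\end{align*}
By \eqref{eq:invref}, the part of the $\bgam_i$ that comes from $\hat\bw_0$ contributes at most $C\delta^{-1}\|\hat\bw_0\|_{\hat K}$ to the second line. Again by \eqref{eq:invref}, the left-hand sides control the gradients. Multiplying by $h_K^{1/2}$ and using \eqref{eq:Phi}, we obtain the estimate.

Finally, consider the face $\hat x_1=1$. The only terms that do not vanish there belong to its own vertices and edges and contain the factor $\varphi_0(\hat x_1)$. Their coefficients involve only derivatives in $\hat x_2$ and $\hat x_3$. The resulting formula uses $\Phi$ and $\by$ only through their restrictions to the face, and it is invariant under the symmetries of the square. This proves the last two statements.
\end{proof}

We also need face bubbles. For $F=\Phi_K(\{\hat x_3=1\})$ and $\br\in\cQ_{k-4}(I^2)^3$, define $\bm\beta_F(\br)$ on $K$ by
\begin{equation}\label{eq:beta}
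\bm\beta_F(\br)\circ\Phi_K=\tfrac12(1+\hat x_3)(1-\hat x_1^2)^2(1-\hat x_2^2)^2\,\br(\hat x_1,\hat x_2),
\end{equation}
and similarly for the other faces. This function lies in $\bW(K)$, attains the zero datum and vanishes on $\p K\setminus F$. The members of $\bB(K)$ also attain the zero datum, since those of $\hat\bB$ are divisible by $\prod_i(1-\hat x_i^2)$.

\subsection{Degrees of freedom on $\bV(K)$}
For an edge $e$ let $\mathbb M_e=\{M\in\R^{3\times3}:M\bt=0,\ \tr M=0\}$, a space of dimension five. A matrix $G$ is determined by $G\bt$, $\tr G$ and its orthogonal projection onto $\mathbb M_e$, and these can be prescribed independently. If $\bv\in\bV(K)$, then $\dive\bv$ vanishes on the three edges through each vertex. The second-order Taylor polynomials of $\bv$ at the vertices are therefore divergence-free.

\begin{proposition}\label{prop:dofs}
The following degrees of freedom are unisolvent for $\bV(K)$:
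\begin{enumerate}
\item[(a)] at each vertex, the second-order Taylor polynomial of $\bv$, a divergence-free member of $\cP_2^3$ ($26$ numbers);
\item[(b)] on each edge, the moments of $\bv$ against $\cP_{k-6}(e)^3$ and of $\nabla\bv$ against $\cP_{k-5}(e)\otimes\mathbb M_e$ ($8k-35$ numbers);
\item[(c)] on each reference face, the moments of $\bv\circ\Phi_K$ against $\cQ_{k-4}^3$ ($3(k-3)^2$ numbers);
\item[(d)] the moments of $\dive\bv$ against $Q(K)\cap L^2_0(K)$ and of $\bv$ against $\{\bb\in\bB(K):\dive\bb=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Hermite interpolation, the values (a) and (b) together with \eqref{eq:datum2} determine $\bg_e$ and the projection of $G_e$ onto $\mathbb M_e$. Then \eqref{eq:datum1} determines $G_e$. The remaining components of \eqref{eq:datum2} hold because $\bg_e$ matches $\bj_z$ to second order and $\dive\bj_z=0$. Thus (a) and (b) correspond to exactly one datum. Lemma \ref{lem:ext} provides $\bw\in\bW(K)$ attaining it. We match (c) by adding functions \eqref{eq:beta}, and we match (d) by applying Lemma \ref{lem:lift} and adding a divergence-free member of $\bB(K)$. Hence all values are attained.

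Conversely, suppose that they all vanish for some $\bv\in\bV(K)$. Then $\bv$ attains the zero datum, so its trace on each face is that of a function \eqref{eq:beta}. This trace vanishes by (c). Hence $\int_K\dive\bv=0$, and (d) and Lemma \ref{lem:divfree} give $\dive\bv=0$. As $\bv\in\PK\bm{RT}_N\cap\bH^1_0(K)=\bB(K)$, the last moments give $\bv=0$.
\end{proof}

\section{Global spaces}\label{sec:global}

We call an elementwise smooth field \emph{regular} if it belongs to $\bH^1_0(\Omega)$, its gradient is single-valued on each edge, and its second derivatives are single-valued at each vertex. The global spaces are
\begin{align*}
\bV_h&=\{\bv\text{ regular}:\ \bv|_K\in\bV(K)\ \ \forall K\in\Th\},\\
Q_h&=\{q\in L^2_0(\Omega):\ q|_K\in Q(K)\ \ \forall K\in\Th\}.
\end{align*}
Thus $\bV_h$ is assembled by sharing the degrees of freedom (a)--(c) and imposing the boundary condition. We also use the space $\bW_h$ of regular fields with restrictions in $\bW(K)$, and the standard space $\bY_h$ of all fields in $\bH^1_0(\Omega)$ with restrictions in $\bY(K)$.

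\begin{remark}
By Lemma \ref{lem:lift} with $\bw=0$, the unknowns (d) and the pressures with mean zero on $K$ can be eliminated locally. Counting one vertex, three edges and three faces per element, there remain one pressure and $9k^2-30k+2$ velocity unknowns per element. The corresponding number for $\bY_h$ is $9k^2-9k+3$.
\end{remark}

\subsection{Approximation properties}
For $\bu\in\bH^1_0(\Omega)$ we define
\[
E(\bu)=\inf_{\by\in\bY_h}\|\nabla(\bu-\by)\|_\Omega+\Big(\sum_z\inf_{\bpi\in\cP_k^3}\|\nabla(\bu-\bpi)\|_{\omega_z}^2\Big)^{1/2}.
\]
This is a seminorm with $E(\bu)\le C\|\nabla\bu\|_\Omega$. Neither infimum involves a divergence constraint. The next lemma is derived from standard approximation results in Appendix \ref{app:rates}. The constant $C_s$ may depend on $s$ as well as on $\Omega$, $\sigma$ and $\lambda$.

\begin{lemma}\label{lem:rates}
Let $1\le s\le k+1$, $\bu\in\bH^s(\Omega)\cap\bH^1_0(\Omega)$ and $p\in H^{s-1}(\Omega)\cap L^2_0(\Omega)$. Then
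\[
E(\bu)\le C_s(h/k)^{s-1}\|\bu\|_{H^s(\Omega)},\qquad\inf_{q\in Q_h}\|p-q\|_\Omega\le C_s(h/k)^{s-1}\|p\|_{H^{s-1}(\Omega)}.
\]
\end{lemma}

We now show that the conditions at vertices and edges cost no accuracy for divergence-free fields.

\begin{lemma}\label{lem:approx}
For every $\bu\in\bH^1_0(\Omega)$ there exists $\bw\in\bW_h$ such that $\int_F(\bu-\bw)\cdot\bn=0$ for all faces $F$ and
\[
\|\nabla(\bu-\bw)\|_\Omega\le C\big(E(\bu)+\|\dive\bu\|_\Omega\big).
\]
\end{lemma}

\begin{proof}
Take the best approximation of $\bu$ in $\bY_h$ and add the piecewise trilinear Cl\'ement interpolant of the error. This gives $\by\in\bY_h$ with
\begin{equation}\label{eq:y}
\sum_K\big(\|\nabla(\bu-\by)\|_K^2+h_K^{-2}\|\bu-\by\|_K^2\big)\le CE(\bu)^2 .
\end{equation}
We write $\by_K=\by|_K$. Let $\bpi_z\in\cP_k^3$ attain the infimum on $\omega_z$, and set
\[
\eta_z=\|\nabla(\bu-\by)\|_{\omega_z}+\|\nabla(\bu-\bpi_z)\|_{\omega_z}+\|\dive\bu\|_{\omega_z}.
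\]
Then $\sum_z\eta_z^2\le C(E(\bu)+\|\dive\bu\|_\Omega)^2$, and
\begin{equation}\label{eq:eta}
\|\nabla(\by-\bpi_z)\|_K+\|\dive\bpi_z\|_K\le C\eta_z\qquad\forall K\subset\omega_z .
\end{equation}
Since $\by_K-\bpi_z\in\bY(K)$, the estimates \eqref{eq:inv1} and \eqref{eq:inv2} apply to these two terms. We use them to construct a single-valued datum close to $\by$.

\emph{Step 1: vertices.} For $l=1,2$ let $\ba_l(x-z)$ be the homogeneous part of degree $l$ in the Taylor expansion of $\bpi_z$ at $z$. On homogeneous fields of degree $l$, consider the linear map
\[
\ba\mapsto\big(\dive\ba,\ (\ba|_\Pi)_\Pi\big).
\]
Here $\Pi$ runs over the planes through the origin that are parallel to a boundary face containing $z$. There are none if $z$ is an interior vertex. Let $\tilde\ba_l$ be the orthogonal projection of $\ba_l$ onto the kernel, in a fixed inner product, and set
\[
\bj_z(x)=\by(z)+\tilde\ba_1(x-z)+\tilde\ba_2(x-z).
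\]
Then $\dive\bj_z=0$, and $\bj_z$ vanishes on every boundary face containing $z$.

Only finitely many such maps occur, because $\Omega$ has finitely many faces. Hence $|\ba_l-\tilde\ba_l|$ is bounded by $C$ times the norm of the image of $\ba_l$. Now $|\dive\ba_l|\le C|D^{l-1}\dive\bpi_z(z)|$. If $\Pi$ belongs to a boundary face of the element $K$, then $\by_K$ vanishes on this face, so the norm of $\ba_l|_\Pi$ is at most $C|D^l(\bpi_z-\by_K)(z)|$. From \eqref{eq:inv1}, \eqref{eq:inv2} and \eqref{eq:eta} we conclude that
\begin{equation}\label{eq:vertex}
\sum_{l=0}^2\delta_K^{l+1/2}|D^l(\bj_z-\by_K)(z)|\le C\eta_z\qquad\forall K\subset\omega_z .
\end{equation}

\emph{Step 2: edges.} Let $e$ have endpoints $z,z'$, and set $\eta_e=\eta_z+\eta_{z'}$. In the estimates of this step, $K$ is any element containing $e$. For $x\in\{z,z'\}$ let $\varphi_l^x\in\cP_k(e)$ be the function $\varphi_l^\pm$ transplanted to $e$ and normalized by $\p_t^l\varphi_l^x(x)=1$. It satisfies $\|\varphi_l^x\|_e+\delta_K\|\p_t\varphi_l^x\|_e\le C\delta_K^{l+1/2}$. Define
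\begin{align*}
\bg_e&=\by|_e+\sum_{x\in\{z,z'\}}\sum_{l=1}^2\p_t^l(\bj_x-\by)(x)\,\varphi_l^x\ \in\cP_k(e)^3,\\
G_e^0&=\nabla\bpi_z|_e+\sum_{x\in\{z,z'\}}\sum_{l=1}^2\p_t^{l-1}\nabla(\bj_x-\bpi_z)(x)\,\p_t\varphi_l^x\ \in\cP_{k-1}(e)^{3\times3}.
\end{align*}
This pair satisfies \eqref{eq:datum2}. If $e\subset\p\Omega$, then $\by$, $\bj_z$ and $\bj_{z'}$ vanish on $e$, so $\bg_e=0$. We write $\bj_x-\bpi_z=(\bj_x-\by_K)+(\by_K-\bpi_z)$ and use \eqref{eq:vertex}, \eqref{eq:inv1} and \eqref{eq:eta} to find
\begin{equation}\label{eq:edge0}
\|\bg_e-\by\|_e+\delta_K\big(\|\p_t(\bg_e-\by)\|_e+\|G_e^0-\nabla\bpi_z\|_e+\|G_e^0-\nabla\by_K\|_e\big)\le C\eta_e .
\end{equation}

It remains to enforce \eqref{eq:datum1} and the boundary condition. For $M\in\R^{3\times3}$ let
\[
\mathcal L_eM=\big(M\bt,\ \tr M,\ (M\btau_F)_F\big).
\]
Here $F$ runs over the boundary faces containing $e$, of which there are zero or two, and $\btau_F$ is a unit tangent of $F$ orthogonal to $\bt$. Up to rotations, $\mathcal L_e$ depends only on the number of these faces and on the angle between the $\btau_F$. This angle takes finitely many values, so the pseudoinverse $\mathcal L_e^\dagger$ has norm at most $C$. Set
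\[
\rho=\mathcal L_eG_e^0-(\p_t\bg_e,0,0),\qquad G_e=G_e^0-\mathcal L_e^\dagger\rho\ \in\cP_{k-1}(e)^{3\times3}.
\]
The values of $\rho$ lie in the range of $\mathcal L_e$. Indeed, $\mathcal L_e$ is surjective for an interior edge, and $\bg_e=0$ for a boundary edge. Therefore \eqref{eq:datum1} holds and $G_e\btau_F=0$.

For $x\in\{z,z'\}$ we have $\mathcal L_e\nabla\bj_x=(\p_t\bj_x,0,0)$ on $e$. Since $(\bg_e,G_e^0)$ satisfies \eqref{eq:datum2}, it follows that $\rho$ and $\p_t\rho$ vanish at both endpoints. Thus $(\bg_e,G_e)$ satisfies \eqref{eq:datum2} as well. The components of $\rho$ can be written as
\[
(G_e^0-\nabla\by_K)\bt+\p_t(\by-\bg_e),\qquad\tr(G_e^0-\nabla\bpi_z)+\dive\bpi_z,\qquad(G_e^0-\nabla\by_{K_F})\btau_F,
\]
where $K_F$ is the element containing $F$. Hence $\delta_K\|\rho\|_e\le C\eta_e$ by \eqref{eq:edge0}, \eqref{eq:inv2} and \eqref{eq:eta}, and so
\begin{equation}\label{eq:edge}
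\|\bg_e-\by\|_e+\delta_K\|G_e-\nabla\by_K\|_e\le C\eta_e .
\end{equation}

\emph{Step 3: elements.} On each $K$ we apply Lemma \ref{lem:ext} to this datum and $\by_K$, and we call the result $\bw_0$. By the last two statements of that lemma, $\bw_0$ is continuous and vanishes on $\p\Omega$. The datum is single-valued, so $\bw_0\in\bW_h$. By \eqref{eq:vertex} and \eqref{eq:edge},
\begin{equation}\label{eq:w0}
h_K^{-1}\|\bw_0-\by\|_K+\|\nabla(\bw_0-\by)\|_K\le C\sum_{z\in K}\eta_z .
\end{equation}

\emph{Step 4: fluxes.} For an interior face $F$, define $\bm\beta_F(\bn_F)$ by \eqref{eq:beta} on both adjacent elements and by zero elsewhere. This function lies in $\bW_h$, has trace $b_F\bn_F$ on $F$, and satisfies $\|\nabla\bm\beta_F(\bn_F)\|_K\le Ch_K^{1/2}$. Set
\[
\bw=\bw_0+\sum_Fc_F\,\bm\beta_F(\bn_F),\qquad c_F=\kappa_F^{-1}\int_F(\bu-\bw_0)\cdot\bn .
\]
By \eqref{eq:flux}, $\bw$ has the same fluxes as $\bu$. The trace inequality gives, for $K\supset F$,
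\[
h_K^{1/2}|c_F|\le Ch_K^{-1/2}\|\bu-\bw_0\|_F\le C\big(h_K^{-1}\|\bu-\bw_0\|_K+\|\nabla(\bu-\bw_0)\|_K\big).
\]
The estimate now follows from \eqref{eq:y} and \eqref{eq:w0}.
\end{proof}

\begin{corollary}\label{cor:fortin}
For every $\bu\in\bH^1_0(\Omega)$ there exists $\bv\in\bV_h$ such that
\[
(\dive(\bu-\bv),q)_K=0\quad\forall q\in Q(K),\ K\in\Th,\qquad\|\nabla(\bu-\bv)\|_\Omega\le C\big(E(\bu)+\|\dive\bu\|_\Omega\big).
\]
If $\dive\bu=0$, then $\dive\bv=0$.
\end{corollary}

\begin{proof}
Let $\bw$ be given by Lemma \ref{lem:approx}. Then $\int_K\dive\bw=\int_K\dive\bu$, so we may apply Lemma \ref{lem:lift} on each element with $r=\dive\bu$. The resulting field $\bv$ is regular, because the members of $\bB(K)$ vanish on $\p K$ and attain the zero datum. The estimate follows from $\|\dive\bw\|_K\le\|\dive\bu\|_K+C\|\nabla(\bu-\bw)\|_K$. The last statement is Lemma \ref{lem:divfree}.
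\end{proof}

\subsection{Inf-sup stability}

\begin{theorem}\label{thm:infsup}
There exists $c>0$, depending only on $\Omega$, $\sigma$ and $\lambda$, such that
\[
\sup_{\bv\in\bV_h\setminus\{0\}}\frac{(\dive\bv,q)_\Omega}{\|\nabla\bv\|_\Omega}\ge c\|q\|_\Omega\qquad\forall q\in Q_h .
\]
\end{theorem}

\begin{proof}
Choose $\bu\in\bH^1_0(\Omega)$ with $\dive\bu=q$ and $\|\nabla\bu\|_\Omega\le C\|q\|_\Omega$. Since $E(\bu)\le C\|\nabla\bu\|_\Omega$, the field $\bv$ of Corollary \ref{cor:fortin} satisfies $\|\nabla\bv\|_\Omega\le C\|q\|_\Omega$ and $(\dive\bv,q)_\Omega=\|q\|_\Omega^2$.
\end{proof}

\begin{remark}
The usual requirement $\dive\bV_h=Q_h$ cannot be met in this generality by elementwise smooth velocities. If two adjacent faces of an element lie on $\p\Omega$, then the gradient of any such velocity vanishes on their common edge. Its divergence cannot be a nonzero constant on that element.
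\end{remark}

\section{The Stokes problem and the finite element method}\label{sec:stokes}

Given a viscosity $\nu>0$ and $\bm f\in\bH^{-1}(\Omega)$, let $(\bu,p)\in\bH^1_0(\Omega)\times L^2_0(\Omega)$ solve
\[
-\nu\Delta\bu+\nabla p=\bm f,\qquad\dive\bu=0\qquad\text{in }\Omega .
\]
The finite element method seeks $(\bu_h,p_h)\in\bV_h\times Q_h$ such that
\begin{equation}\label{eq:fem}
\begin{aligned}
\nu(\nabla\bu_h,\nabla\bv)_\Omega-(\dive\bv,p_h)_\Omega&=\langle\bm f,\bv\rangle&&\forall\bv\in\bV_h,\\
(\dive\bu_h,q)_\Omega&=0&&\forall q\in Q_h .
\end{aligned}
\end{equation}
It has a unique solution by Theorem \ref{thm:infsup}. We set $\bX_h=\{\bv\in\bV_h:\dive\bv=0\}$.

\subsection{Energy estimates}

\begin{theorem}\label{thm:energy}
The solution of \eqref{eq:fem} satisfies $\dive\bu_h=0$ in $\Omega$, and
\[
\|\nabla(\bu-\bu_h)\|_\Omega\le CE(\bu),\qquad\|p-p_h\|_\Omega\le C\Big(\nu E(\bu)+\inf_{q\in Q_h}\|p-q\|_\Omega\Big).
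\]
In particular, for $1\le s\le k+1$,
\begin{align}
\|\nabla(\bu-\bu_h)\|_\Omega&\le C_s(h/k)^{s-1}\|\bu\|_{H^s(\Omega)},\label{eq:rateu}\\
\|p-p_h\|_\Omega&\le C_s(h/k)^{s-1}\big(\nu\|\bu\|_{H^s(\Omega)}+\|p\|_{H^{s-1}(\Omega)}\big),\label{eq:ratep}
\end{align}
whenever the right-hand sides are finite.
\end{theorem}

\begin{proof}
The second equation in \eqref{eq:fem} also holds for constant $q$, because $\bu_h\in\bH^1_0(\Omega)$. It therefore holds for every $q\in Q(K)$ extended by zero, and Lemma \ref{lem:divfree} gives $\bu_h\in\bX_h$. By conformity,
\begin{equation}\label{eq:galerkin}
\nu(\nabla(\bu-\bu_h),\nabla\bv)_\Omega=(\dive\bv,p-p_h)_\Omega\qquad\forall\bv\in\bV_h .
\end{equation}
The right-hand side vanishes for $\bv\in\bX_h$. Thus $\bu_h$ is the best approximation of $\bu$ from $\bX_h$ in the $H^1$ seminorm, and Corollary \ref{cor:fortin} gives the velocity bound. For $q\in Q_h$, Theorem \ref{thm:infsup} and \eqref{eq:galerkin} yield
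\[
\|p_h-q\|_\Omega\le C\big(\nu\|\nabla(\bu-\bu_h)\|_\Omega+\|p-q\|_\Omega\big),
\]
which implies the pressure bound. The rates follow from Lemma \ref{lem:rates}.
\end{proof}

\subsection{Convergence in $L^2$}

\begin{corollary}\label{cor:L2}
If $\Omega$ is convex and $\bu\in\bH^s(\Omega)$ with $1\le s\le k+1$, then
\[
\|\bu-\bu_h\|_\Omega\le C_s(h/k)^s\|\bu\|_{H^s(\Omega)}.
\]
\end{corollary}

\begin{proof}
Let $\bm\psi$ be the Stokes velocity with viscosity one and source $\bm e=\bu-\bu_h$. On a convex polyhedron $\|\bm\psi\|_{H^2(\Omega)}\le C\|\bm e\|_\Omega$ \cite{Dauge}. By Corollary \ref{cor:fortin} and Lemma \ref{lem:rates}, there is $\bm\psi_h\in\bX_h$ with $\|\nabla(\bm\psi-\bm\psi_h)\|_\Omega\le C(h/k)\|\bm e\|_\Omega$. Since $\bm e\in\bH^1_0(\Omega)$ is divergence-free, \eqref{eq:galerkin} gives
\[
\|\bm e\|_\Omega^2=(\nabla\bm\psi,\nabla\bm e)_\Omega=(\nabla(\bm\psi-\bm\psi_h),\nabla\bm e)_\Omega\le C(h/k)\|\bm e\|_\Omega\|\nabla\bm e\|_\Omega .
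\]
We conclude with \eqref{eq:rateu}.
\end{proof}

\section{Elements of lower order}\label{sec:low}

Elements of order $m\in\{1,2,3,4\}$ are obtained by removing unknowns from the element with $k=5$. We take $\lambda=7/6$, so that $N=6$. Let $\bW^m(K)$ consist of those $\bw\in\bW(K)$ with the following properties:
\begin{enumerate}
\item[(i)] if $m=1$, then $D^2\bw$ vanishes at the vertices;
\item[(ii)] on each edge, the projection of $\nabla\bw$ onto $\mathbb M_e$ has degree at most three;
\item[(iii)] on each face $F$, with reference coordinates $\hat x_1,\hat x_2$, the derivative $\p_1^4\p_2^4(\bw\circ\Phi_K)$ is a constant vector, which is parallel to $\bn_F$ if $m\le3$.
\end{enumerate}
This space contains the divergence-free fields in $\cP_m^3$. We set $Q^m(K)=\cP_{m-1}\subset Q(K)$ and
\[
\bV^m(K)=\{\bv\in\bW^m(K)+\bB(K):\ J_K(\dive\bv)\circ\Phi_K=\TT(q\circ\Phi_K)\text{ for some }q\in Q^m(K)\}.
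\]
The global spaces $\bW_h^m$, $\bV_h^m$ and $Q_h^m$ are defined as in Section \ref{sec:global}.

The \emph{reduced degrees of freedom} are the divergence-free Taylor polynomials of degree $\min\{m,2\}$ at the vertices and the fluxes through the faces. For $m=4$ we add, on each face, the two components orthogonal to $\bn_F$ of the integral of $\bw\circ\Phi_K$ over the reference face. The numbers of shared unknowns are as follows.
\[
\begin{array}{c|ccc}
\text{order}&\text{per vertex}&\text{per edge}&\text{per face}\\\hline
1&11&0&1\\
2,\,3&26&0&1\\
4&26&0&3\\
k\ge5&26&8k-35&3(k-3)^2
\end{array}
\]

\begin{theorem}\label{thm:low}
Let $1\le m\le4$. The reduced degrees of freedom are unisolvent for the traces of $\bV^m(K)$ on $\p K$. The pair $\bV_h^m\times Q_h^m$ satisfies the inf-sup condition of Theorem \ref{thm:infsup} and gives $\dive\bu_h=0$. The estimates \eqref{eq:rateu} and \eqref{eq:ratep} and Corollary \ref{cor:L2} hold with $k$ replaced by $m$.
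\end{theorem}

\begin{proof}
Lemmas \ref{lem:divfree} and \ref{lem:lift} remain true for the reduced spaces. In their proofs we replace $\cQ_{k-1}$ by its subspace $Q^m(K)\circ\Phi_K$, which contains the constants. In particular, $\bV^m(K)$ and $\bW^m(K)$ have the same traces.

Prescribe the reduced degrees of freedom. The vertex values and (i) determine the $\bj_z$. These determine the quintic $\bg_e$ and, by (ii) and \eqref{eq:datum1}, also $G_e$. As in Proposition \ref{prop:dofs} we obtain a datum. It determines the trace on a face $F$ up to that of $\bm\beta_F(\br)$ with $\br\in\cQ_1^3$. The map
\[
r\mapsto\p_1^4\p_2^4\big((1-\hat x_1^2)^2(1-\hat x_2^2)^2r\big)
\]
multiplies each monomial in $\cQ_1$ by a positive number. Hence (iii) can be satisfied, and it leaves a constant vector $\br$ free, parallel to $\bn_F$ if $m\le3$. By \eqref{eq:flux}, the face degrees of freedom fix this vector. Conversely, the trace on $\p K$ determines all reduced degrees of freedom. This proves unisolvence.

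For $\bw\in\bW(K)$, let $\Lambda\bw$ be the unique member of $\bW^m(K)$ that has the same reduced degrees of freedom and whose composition with $\Phi_K$ has the same moments against $\cQ_3^3$ on $\hat K$. Then $\Lambda$ is a linear projection that preserves fluxes. Since $k=5$ is fixed, each step above is uniformly bounded after scaling, by \eqref{eq:invref}, Lemma \ref{lem:ext} and \eqref{eq:flux}. Thus $\|\Lambda\bw\|_K\le C\|\bw\|_K$. As $\Lambda$ preserves constants, the Poincar\'e and inverse inequalities give $\|\nabla\Lambda\bw\|_K\le C\|\nabla\bw\|_K$.

We claim that $\Lambda$ maps $\bW_h$ into $\bW_h^m$. The new datum and the new traces depend only on shared degrees of freedom, so only the boundary condition needs checking. Let $F$ be a boundary face and $e$ an edge of $F$. The Taylor polynomials at the vertices of $F$ vanish on $F$, also after truncation, so $\bg_e=0$. The cubic Hermite interpolant of their gradients along $e$ has trace zero and annihilates all tangent vectors of $F$. It therefore takes values in $\mathbb M_e$ and equals $G_e$. Hence the zero function meets all conditions that determine the trace on $F$, and the claim follows.

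Now let $\bu\in\bH^1_0(\Omega)$, and let $\bw$ be given by Lemma \ref{lem:approx}. For $\bpi\in\cP_m^3$ there is a divergence-free $\bpi_0\in\cP_m^3$ with $\|\nabla(\bpi-\bpi_0)\|_K\le C\|\dive\bpi\|_K$. To see this, subtract from the first component of $\bpi$ the $x_1$-antiderivative of $\dive\bpi$ that vanishes on a plane $x_1=\text{const}$ meeting $K$. Since $\Lambda\bpi_0=\bpi_0$,
\[
\|\nabla(\bu-\Lambda\bw)\|_K\le C\Big(\|\nabla(\bu-\bw)\|_K+\inf_{\bpi\in\cP_m^3}\|\nabla(\bu-\bpi)\|_K+\|\dive\bu\|_K\Big).
\]
Applying Lemma \ref{lem:lift} to $\Lambda\bw$, we obtain Corollary \ref{cor:fortin} for the reduced pair, with $E(\bu)$ replaced by
\[
E(\bu)+\Big(\sum_K\inf_{\bpi\in\cP_m^3}\|\nabla(\bu-\bpi)\|_K^2\Big)^{1/2}.
\]
For $1\le s\le m+1$ this is at most $C_sh^{s-1}\|\bu\|_{H^s(\Omega)}$, by Lemma \ref{lem:rates} and \eqref{eq:local} below. Likewise, \eqref{eq:local} gives the approximation order of $Q_h^m$. The proofs of Theorems \ref{thm:infsup} and \ref{thm:energy} and of Corollary \ref{cor:L2} now apply without change.
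\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:peak}}\label{app:peak}

\begin{proof}
Let $n=\lfloor(k-2)/3\rfloor\ge1$. For $x=\cos\theta$ with $0\le\theta\le\pi$, define
\[
\chi(x)=\Big(\frac{1+x}2\Big)^3\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^6 .
\]
The square of the last quotient is a polynomial of degree $n-1$ in $x$, so $\chi\in\cP_{k-2}$. Moreover $\chi(1)=1$, $\chi$ has a triple zero at $-1$, and $|\chi|\le\min\{1,(\pi/(n\theta))^6\}$. For $l\le2$, Markov's inequality gives $|\chi^{(l)}(1)|\le C\delta^{-l}$, and
\[
\|(x-1)^l\chi\|_I^2\le C\int_0^\pi\theta^{4l+1}\min\{1,(n\theta)^{-12}\}\,d\theta\le Cn^{-4l-2}\le C\delta^{2l+1}.
\]
Let $\sum_{l=i}^2c_{il}(x-1)^l$ be the second-order Taylor polynomial of $(x-1)^i/(i!\,\chi(x))$ at $1$. Then $|c_{il}|\le C\delta^{i-l}$, and $\varphi_i=\chi\sum_{l=i}^2c_{il}(x-1)^l$ has the required properties.
\end{proof}

\section{Proof of Lemma \ref{lem:rates}}\label{app:rates}

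We use two known results. The first combines polynomial approximation on a cube \cite{BM97} with the Bramble--Hilbert lemma \cite{DS}. If $D$ is a cube of side $\ell$, $n\ge1$, $l\in\{0,1\}$ and $l\le t\le n+1$, then
\begin{equation}\label{eq:jackson}
\inf_{\pi\in\cP_n}\|D^l(f-\pi)\|_D\le C_t(\ell/n)^{t-l}|f|_{H^t(D)}.
\end{equation}
The second concerns the interpolant $\mathcal I_kf\in\cQ_k$ at the tensor-product Gauss--Lobatto nodes \cite[Section 14]{BM97}:
\begin{equation}\label{eq:GL}
\|f-\mathcal I_kf\|_{H^1(\hat K)}\le C_sk^{1-s}\|f\|_{H^s(\hat K)},\qquad s>2 .
\end{equation}

\begin{proof}
The case $s=1$ is trivial, so let $s>1$. Constants may depend on $s$, and all functions are extended boundedly to $\R^3$. Let $h_z=\operatorname{diam}\omega_z$, and let $D_z\supset\omega_z$ be the cube of side $2h_z$ centered at $z$. By a comparison of volumes, each point lies in boundedly many $D_z$ with $h_z$ in a given dyadic range. Hence $\sum_{z:\,x\in D_z}h_z^{2\tau}\le C_\tau h^{2\tau}$ for all $x$ and $\tau>0$. Summing \eqref{eq:jackson}, we obtain
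\begin{equation}\label{eq:local}
\sum_z\inf_{\pi\in\cP_n}\|D^l(f-\pi)\|_{\omega_z}^2\le C_t(h/n)^{2(t-l)}\|f\|_{H^t(\Omega)}^2\qquad(l\le t\le n+1),
\end{equation}
where for $t=l$ we simply take $\pi=0$. This bounds the second term of $E(\bu)$. It also gives the pressure estimate, since $\cP_{k-1}\subset Q(K)$ and the mean may be subtracted.

\emph{Case 1: $s>2$.} The elementwise Gauss--Lobatto interpolant $\by$ of $\bu$ belongs to $\bY_h$. For $K\subset\omega_z$, the Bramble--Hilbert lemma on $D_z$ and \eqref{eq:Phi} give $\bpi\in\cP_{\lceil s\rceil-1}^3$ with
\[
\|(\bu-\bpi)\circ\Phi_K\|_{H^s(\hat K)}\le Ch_z^{s-3/2}|\bu|_{H^s(D_z)}.
\]
Since $\bpi\circ\Phi_K\in\cQ_k^3$, \eqref{eq:GL} yields $\|\nabla(\bu-\by)\|_K\le C(h_z/k)^{s-1}|\bu|_{H^s(D_z)}$. We sum as above.

\emph{Case 2: $1<s\le2$.} Let $\varepsilon=h/k$. Since $E(\bu)\le C\|\nabla\bu\|_\Omega$, we may assume that $\varepsilon$ is smaller than a constant depending on $\Omega$. Cover $\bar\Omega$ by balls $B$ of radius $\varepsilon$ whose doubles $2B$ have bounded overlap. Let $\theta_B$ be a subordinate smooth partition of unity with $|D^l\theta_B|\le C\varepsilon^{-l}$ for $l\le3$. Choose affine fields $\ba_B$ with
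\begin{equation}\label{eq:affine}
\|\bu-\ba_B\|_{2B}+\varepsilon\|\nabla(\bu-\ba_B)\|_{2B}\le C\varepsilon^s|\bu|_{H^s(2B)}.
\end{equation}

We can arrange that $\ba_B$ vanishes on $B\cap\p\Omega$. Indeed, if $B$ meets a face $\Gamma$ of $\Omega$, then $\Gamma\cap2B$ contains a disc of radius $c\varepsilon$, on which $\bu=0$. By the trace inequality, the $L^2$ norm of $\ba_B$ on this disc is at most $C\varepsilon^{s-1/2}|\bu|_{H^s(2B)}$. If all faces meeting $B$ are coplanar, we subtract from $\ba_B$ its composition with the orthogonal projection onto their plane. Otherwise two of these faces are not parallel, since $\varepsilon$ is small. The two discs then control the whole affine field, and we replace $\ba_B$ by zero. In both cases \eqref{eq:affine} is preserved.

The field $\tilde\bu=\sum_B\theta_B\ba_B$ is smooth and vanishes on $\p\Omega$. In $\Omega$ we have $\bu-\tilde\bu=\sum_B\theta_B(\bu-\ba_B)$ and $\tilde\bu-\ba_B=\sum_{B'}\theta_{B'}(\ba_{B'}-\ba_B)$. Therefore \eqref{eq:affine} gives
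\[
\|\bu-\tilde\bu\|_{H^1(\Omega)}+\varepsilon^2\|\tilde\bu\|_{H^3(\Omega)}\le C\varepsilon^{s-1}\|\bu\|_{H^s(\Omega)}.
\]
Applying Case 1 with $s=3$ to $\tilde\bu$, we conclude that
\[
E(\bu)\le C\|\nabla(\bu-\tilde\bu)\|_\Omega+E(\tilde\bu)\le C\varepsilon^{s-1}\|\bu\|_{H^s(\Omega)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} M. Ainsworth and C. Parker, \emph{Mass conserving mixed $hp$-FEM approximations to Stokes flow. Part I: Uniform stability}, SIAM J. Numer. Anal., 59 (2021), pp. 1218--1244.

\bibitem{BDV} L. Beir\~ao da Veiga, F. Dassi, and G. Vacca, \emph{The Stokes complex for virtual elements in three dimensions}, Math. Models Methods Appl. Sci., 30 (2020), pp. 477--512.

\bibitem{BM97} C. Bernardi and Y. Maday, \emph{Spectral methods}, in Handbook of Numerical Analysis, Vol. V, North-Holland, 1997, pp. 209--485.

\bibitem{BM99} C. Bernardi and Y. Maday, \emph{Uniform inf-sup conditions for the spectral discretization of the Stokes problem}, Math. Models Methods Appl. Sci., 9 (1999), pp. 395--414.

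\bibitem{BR} C. Bernardi and G. Raugel, \emph{Analysis of some finite elements for the Stokes problem}, Math. Comp., 44 (1985), pp. 71--79.

\bibitem{BK} F. Bonizzoni and G. Kanschat, \emph{$H^1$-conforming finite element cochain complexes and commuting quasi-interpolation operators on Cartesian meshes}, arXiv:2010.00524.

\bibitem{BFS} A. Buffa, C. de Falco, and G. Sangalli, \emph{Isogeometric analysis: stable elements for the 2D Stokes equation}, Internat. J. Numer. Methods Fluids, 65 (2011), pp. 1407--1422.

\bibitem{Dauge} M. Dauge, \emph{Stationary Stokes and Navier--Stokes systems on two- or three-dimensional domains with corners. Part I}, SIAM J. Math. Anal., 20 (1989), pp. 74--97.

\bibitem{DRW} J. P. Dean, S. Rhebergen, and G. N. Wells, \emph{Design and analysis of an exactly divergence-free hybridized discontinuous Galerkin method for incompressible flows on meshes with quadrilateral cells}, arXiv:2306.05288.

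\bibitem{DS} T. Dupont and R. Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp., 34 (1980), pp. 441--463.

\bibitem{DN} R. Durst and M. Neilan, \emph{General degree divergence-free finite element methods for the Stokes problem on smooth domains}, arXiv:2404.14226.

\bibitem{EH} J. A. Evans and T. J. R. Hughes, \emph{Isogeometric divergence-conforming B-splines for the Darcy--Stokes--Brinkman equations}, Math. Models Methods Appl. Sci., 23 (2013), pp. 671--741.

\bibitem{FGM} R. S. Falk, P. Gatto, and P. Monk, \emph{Hexahedral $H(\mathrm{div})$ and $H(\mathrm{curl})$ finite elements}, ESAIM Math. Model. Numer. Anal., 45 (2011), pp. 115--143.

\bibitem{FN} R. S. Falk and M. Neilan, \emph{Stokes complexes and the construction of stable finite elements with pointwise mass conservation}, SIAM J. Numer. Anal., 51 (2013), pp. 1308--1326.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.

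\bibitem{GN14} J. Guzm\'an and M. Neilan, \emph{Conforming and divergence-free Stokes elements in three dimensions}, IMA J. Numer. Anal., 34 (2014), pp. 1489--1508.

\bibitem{GN18} J. Guzm\'an and M. Neilan, \emph{Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions}, SIAM J. Numer. Anal., 56 (2018), pp. 2826--2844.

\bibitem{JLMNR} V. John, A. Linke, C. Merdon, M. Neilan, and L. G. Rebholz, \emph{On the divergence constraint in mixed finite element methods for incompressible flows}, SIAM Rev., 59 (2017), pp. 492--544.

\bibitem{Neilan15} M. Neilan, \emph{Discrete and conforming smooth de Rham complexes in three dimensions}, Math. Comp., 84 (2015), pp. 2059--2081.

\bibitem{NO} M. Neilan and M. B. Otus, \emph{Divergence-free Scott--Vogelius elements on curved domains}, SIAM J. Numer. Anal., 59 (2021), pp. 1090--1116.

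\bibitem{NS16} M. Neilan and D. Sap, \emph{Stokes elements on cubic meshes yielding divergence-free approximations}, Calcolo, 53 (2016), pp. 263--283.

\bibitem{NS18} M. Neilan and D. Sap, \emph{Macro Stokes elements on quadrilaterals}, Int. J. Numer. Anal. Model., 15 (2018), pp. 729--745.

\bibitem{SV} L. R. Scott and M. Vogelius, \emph{Norm estimates for a maximal right inverse of the divergence operator in spaces of piecewise polynomials}, RAIRO Mod\'el. Math. Anal. Num\'er., 19 (1985), pp. 111--143.

\bibitem{SS} R. Stenberg and M. Suri, \emph{Mixed $hp$ finite element methods for problems in elasticity and Stokes flow}, Numer. Math., 72 (1996), pp. 367--389.

\bibitem{Zhang05} S. Zhang, \emph{A new family of stable mixed finite elements for the 3D Stokes equations}, Math. Comp., 74 (2005), pp. 543--554.

\bibitem{Zhang09} S. Zhang, \emph{A family of $Q_{k+1,k}\times Q_{k,k+1}$ divergence-free finite elements on rectangular grids}, SIAM J. Numer. Anal., 47 (2009), pp. 2090--2107.

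\end{thebibliography}

\end{document}
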